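\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\zb}{\bar z}
\begin{document}

\title{Electroweak corrections to $e^+e^-\to HHZ$ beyond one loop:\\
three towers of high-energy logarithms to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The electroweak corrections to the total cross section for $e^+e^-\to HHZ$ are known numerically at one loop, and they become very large at multi-TeV energies. We derive the three highest powers of $L=\ln(s/m_W^2)$ at every loop order in the standard model, for each beam chirality and without hard photon emission. The cross section is written as that for $e^+e^-\to HZ$ times an explicit function. The calculation covers the whole phase space, including the soft, collinear and mass-suppressed configurations where the fixed-angle Sudakov formulae do not apply. The two-loop coefficients are given in closed form. They contain a mechanism absent at one loop, the emission of the $Z$ boson along a beam followed by the loop-induced process $e^+e^-\to HH$. For a longitudinal $Z$ boson and a fixed Higgs pair mass, which is the region sensitive to the Higgs self-coupling, all high-energy logarithms cancel in the ratio to $e^+e^-\to HZ$. The lowest-order term of our formula agrees with published Born cross sections within $0.2\%$ at 10 and 14 TeV.
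\end{abstract}

\noindent{\bf PACS: 12.15.Lk, 14.80.Bn, 14.70.Hp}\\
{\bf Keywords: electroweak logarithms, resummation, Higgs pair production}

\section{Introduction}

The shape of the Higgs potential is among the least tested parts of the standard model (SM). At a lepton collider the process $e^+e^-\to HHZ$ depends on the trilinear coupling $\lambda_{HHH}$ at tree level. Its measurement can be interpreted only if the electroweak corrections are under control.

The full ${\cal O}(\alpha_{ew})$ corrections were computed by Zhang, Ma, Chen, Sun and Hou \cite{Zhang} and by B\'elanger et al.\ \cite{Belanger}. The weak correction is a few percent near the maximum of the cross section, but reaches $-15\%$ to $-18\%$ at $\sqrt s=2$ TeV \cite{Zhang}. For muon beams, Bredt et al.\ \cite{Bredt} found total corrections of $-25\%$, $-52\%$ and $-59\%$ at 3, 10 and 14 TeV. One loop is not enough at these energies. To our knowledge, the weak corrections to this total cross section have not been derived beyond that order.

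Electroweak logarithms are well understood when all invariants are of order $s$ and the Born amplitude is not mass suppressed. They are known at one loop \cite{DP}, can be resummed \cite{FLMM,CFKM1,CFKM2,FMCK}, and have recently been automated at two loops for massless fermions and transverse vector bosons \cite{LM}. The total $HHZ$ cross section does not meet these conditions. It is dominated by soft and collinear $Z$ bosons, and its dependence on $\lambda_{HHH}$ comes from a mass-suppressed amplitude. Ma, Pagani and Zaro \cite{MPZ} showed that the standard Sudakov algorithm gives wrong results in parts of the phase space of this process.

The closest earlier method is that of Bauer and Ferland \cite{BF}. They resummed the leading logarithms for real $W$ and $Z$ emission in the Drell--Yan process, with separate form factors for the $W^3$ and $B$ components of the $Z$ boson (see also Ref.~\cite{FLMM}). Our leading tower is an application of that idea. The tree-level massive splitting functions that we meet are also known \cite{CHT,CVW}.

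In this paper we calculate the ratio
\begin{equation}
R=\frac{\sigma(e^+e^-\to HHZ)}{\sigma(e^+e^-\to HZ)}
\end{equation}
at leading power in $m_W^2/s$. We obtain all terms $\alpha_{ew}^{n+1}L^{2n+2}$, $\alpha_{ew}^{n+1}L^{2n+1}$ and $\alpha_{ew}^{n+1}L^{2n}$ for every $n$, where $L=\ln(s/m_W^2)$. The third tower is the first in which $\lambda_{HHH}$ appears. The denominator is an ordinary fixed-angle process, for which all ingredients of the resummation to this accuracy are published \cite{CFKM1,CFKM2,FMCK}. The results hold equally for muon beams.

Section \ref{sec-calc} contains the derivation. The main result is Eq.~(\ref{main}), and the all-order relation for the Higgs pair spectrum is Eq.~(\ref{spectrum}). Section \ref{sec-num} gives the one- and two-loop coefficients and a comparison with published Born cross sections. Section \ref{sec-sum} is a summary.

\section{Calculations}
\label{sec-calc}

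We consider $e^-(p_1)\,e^+(p_2)\to H(p_3)\,H(p_4)\,Z(k)$ with a fixed electron chirality, and set $\tau=1$ for $e^-_L$ and $\tau=0$ for $e^-_R$. The electron Yukawa coupling, the CKM phase and the widths are neglected. We use the on-shell scheme and the conventions of Ref.~\cite{Denner}, with $c_W=m_W/m_Z$ and $v=2m_Ws_W/e$. Let
\begin{equation}
\rho=\frac{m_Z^2}{16\pi^2v^2},\qquad h=\frac{m_H^2}{m_Z^2},\qquad
g_e=\tau-2s_W^2,\qquad \omega=\frac{\pi^2}{6}-1 .
\end{equation}
The couplings $a=g^2/16\pi^2$ and $a'=g'^2/16\pi^2$ are $\overline{\rm MS}$ couplings at $\mu=m_W$, unless another scale is shown. The electroweak Casimir operators of the Higgs doublet $\Phi$ and of the electron are
\begin{equation}
C_\Phi=\tfrac14(3a+a'),\qquad C_e=\tfrac14\left[3\tau a+(2-\tau)^2a'\right].
\end{equation}

Both cross sections in $R$ include all virtual corrections and soft photons below the same cutoff $\Delta E\ll m_W$. Both final states are neutral, so the infrared QED factor depends only on $p_1$ and $p_2$ and cancels in $R$. At one loop the relative correction to $R$ is therefore $\delta_{\rm W}(HHZ)-\delta_{\rm W}(HZ)$, where $\delta_{\rm W}$ is the genuine weak correction of Refs.~\cite{Zhang,Belanger}.

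\subsection{The Born cross section}

Let $J^\mu$ be the conserved lepton current, including the $s$-channel propagator, and let $P_i=p_i+k$. We write $\lambda_{HHH}=3\kappa m_H^2/v$, where $\kappa=1$ serves to mark the self-coupling. In the unitary gauge,
\begin{equation}
{\cal M}_{\rm tree}=\frac{2m_Z^2}{v^2}\left\{J\!\cdot\!\epsilon^*
\left[1+\frac{3\kappa m_H^2}{M_{HH}^2-m_H^2}\right]
+2\sum_{i=3,4}\frac{m_Z^2\,J\!\cdot\!\epsilon^*-(J\!\cdot\!P_i)(p_i\!\cdot\!\epsilon^*)}{P_i^2-m_Z^2}\right\}.
\label{tree}
\end{equation}
The high-energy amplitude for $HZ$ production is $(2m_Z/v)\,J\cdot P$, where $P$ is the momentum of the longitudinal $Z$ boson.

When the masses are negligible, Eq.~(\ref{tree}) is the amplitude of scalar QED for producing a pair of charge $m_Z/v$ and a photon. Put $y_i=2p_i\cdot k/s$. Averaging over the beam direction and including the factor $1/2$ for identical particles gives
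\begin{equation}
\dd R=2\rho\left[\frac{1-y_3-y_4}{y_3y_4}+2\right]\dd y_3\,\dd y_4,\qquad y_3+y_4<1 .
\label{dalitz}
\end{equation}
Over the region $y_3y_4>e^{-\Lambda}$, the functions $1/(y_3y_4)$, $1/y_i$ and $1$ integrate to $\Lambda^2/2-\pi^2/6$, $\Lambda-2$ and $1/2$, up to exponentially small terms. Hence
\begin{equation}
\int_{y_3y_4>e^{-\Lambda}}\dd R=\rho\left(\Lambda^2-4\Lambda+10-\frac{\pi^2}{3}\right).
\label{cumul}
\end{equation}
For a soft massive $Z$ boson the eikonal factor is unchanged, and $sy_3y_4=k_T^2+m_Z^2$, with $k_T$ measured from the axis of the Higgs bosons. The soft region is therefore described correctly by $\Lambda=L_Z\equiv\ln(s/m_Z^2)$. The masses matter in two further regions.

First let the $Z$ boson be collinear to $p_3$, with momentum fraction $z=1-\zb$ and transverse momentum $k_T$ relative to $P_3$. Define
\begin{equation}
D=\zb^2+hz,\qquad N=hz+2(1-z\zb),\qquad
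Q^2=P_3^2-m_Z^2=\frac{k_T^2+Dm_Z^2}{z\zb}.
\end{equation}
For transverse polarizations only the term $i=3$ is singular, and $\sum|p_3\cdot\epsilon|^2=k_T^2/z^2$. For the longitudinal polarization take $\epsilon=k/m_Z-m_Zn/(n\cdot k)$, with $n$ light-like and opposite to $\vec k$. In units of $J\cdot P_3/m_Z$, the contact term in the braces gives $z$, the term $i=4$ gives $\zb$, and the term $i=3$ gives $-1+Nm_Z^2/(zQ^2)$. The collinear phase space is $\dd z\,\dd k_T^2/(16\pi^2z\zb)$, and the two choices of Higgs boson cancel the symmetry factor. Thus
\begin{equation}
\dd R=\rho\,\frac{\zb}{z}\,\frac{4k_T^2+N^2m_Z^2}{(k_T^2+Dm_Z^2)^2}\,\dd z\,\dd k_T^2 .
\end{equation}
In this region Eq.~(\ref{cumul}) contains the massless distribution for $k_T^2>\zb m_Z^2$. The difference is
\begin{equation}
\rho\int_0^1\dd z\,\frac{\zb}{z}\left[4\ln\frac{\zb}{D}-4+\frac{N^2}{D}\right],
\qquad \frac{N^2}{D}=4+4z^2+\frac{(2-h)^2z^2}{D}.
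\end{equation}

Next let the two Higgs bosons be collinear. The $Z$ boson is then longitudinal, and the leading terms of Eq.~(\ref{tree}) without $\kappa$ cancel. We get
\begin{equation}
\frac{\dd R}{\dd M_{HH}^2}=f_0(M_{HH}^2)\equiv
\frac{9\kappa^2m_H^4}{32\pi^2v^2}\,\frac{\sqrt{1-4m_H^2/M_{HH}^2}}{(M_{HH}^2-m_H^2)^2}.
\label{f0}
\end{equation}
The sum of the three contributions is
\begin{align}
R_{\rm tree}&=\rho\left(L_Z^2-4L_Z+r_0\right),\label{born}\\
r_0&=\frac{44}{3}-\pi^2+\frac92\kappa^2h\left(\frac{2\pi}{3\sqrt3}-1\right)
+\int_0^1\dd z\,\zb\left[\frac{(2-h)^2z}{D}-\frac{4\ln D}{z}\right].\nonumber
\end{align}

\subsection{Factorization and power counting}

We use four standard results. All charges are counted as outgoing, and $s_{ij}=\pm2p_i\cdot p_j+i0$, with the minus sign if exactly one of the two particles is incoming.

(A) {\it Electroweak factorization} \cite{CFKM1,CFKM2}. At leading power an amplitude is a product of a hard coefficient of the unbroken theory, a soft matrix, and one collinear matrix element for each energetic direction. Through two loops the hard coefficient evolves in $\ln\mu$ with the anomalous dimension
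\begin{equation}
\Gamma=-\sum_{i<j}\left[\gamma\,{\bf T}_i\!\cdot\!{\bf T}_j+\gamma'\,Y_iY_j\right]
\ln\frac{-s_{ij}}{\mu^2}+\sum_i\gamma_i .
\label{Gamma}
\end{equation}
Here $\gamma=4a(\mu)[1+Ka(\mu)]$, $\gamma'=4a'(\mu)+\dots$, and $\dd a/\dd\ln\mu^2=-\beta_0a^2+\dots$, with
\begin{equation}
K=\frac{70}{9}-\frac{2\pi^2}{3},\qquad \beta_0=\frac{19}{6}.
\end{equation}
At one loop $\gamma_W=\dd\ln g/\dd\ln\mu$ and $\gamma_B=\dd\ln g'/\dd\ln\mu$. The exponent of the low-scale factors contains at most one large logarithm at each order. At one loop and $\mu=m_W$, this logarithm comes only from $Z$ exchange.

(B) {\it Collinear factorization} \cite{FS,BN}. In a time-like collinear limit the amplitude is a universal splitting amplitude times the full amplitude with one leg fewer. The anomalous dimension $\Gamma_{\rm Sp}$ of the splitting amplitude is the difference of the two matrices (\ref{Gamma}). In a space-like limit there are, in addition, phases that involve the charges of the other legs \cite{CdFR}.

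(C) {\it Soft factorization} \cite{CG}. Let $e_i=p_i\cdot\epsilon^*/p_i\cdot k$ and $e_{ij}=e_i-e_j$. The current for a soft $B$ boson is $g'\sum_iY_ie_i$, with no one-loop correction. The $\overline{\rm MS}$ current for a soft $W^3$ boson is
\begin{equation}
g\sum_{i<j}O_{ij}\,e_{ij}\left[1-a\left(\ell_{ij}^2+\frac{\pi^2}{6}\right)\right],
\qquad \ell_{ij}=\ln\frac{(-s_{ik})(-s_{jk})}{(-s_{ij})\,\mu^2},
\label{current}
\end{equation}
where $O_{ij}=i\varepsilon^{3bc}T_i^bT_j^c$ and $\sum_{j\ne i}O_{ij}=T_i^3$.

(D) {\it Fermion reggeization} \cite{Regge}. At fixed momentum transfer, an amplitude with one fermion exchanged in the $t$ channel has at most one logarithm of the energy per loop.

We expand in $1/L$ at fixed $aL^2$, and count every other loop factor as ${\cal O}(a)$. The three towers are the terms of order $L^2$, $L$ and $1$ in $R/\rho$. Suppose that a phase-space region has $n$ logarithmic integration variables. For $n=2$ we need its amplitude through relative order $a\sim(aL)^2$. For $n=1$ we need it through order $aL$, and for $n=0$ only the double logarithms are needed.

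The logarithmic regions follow from the poles of the massless amplitudes for $e^+e^-\to\Phi\Phi^\dagger V$, where $V=W,B$. We must consider all isospin components, since they mix under Eq.~(\ref{Gamma}). The poles are in $s_{3k}$, $s_{4k}$, $s_{1k}$, $s_{2k}$ and $s_{34}$. Two variables are logarithmic in three cases:
\begin{itemize}
\item[(i)] $V$ is soft and collinear to a Higgs boson;
\item[(ii)] $V$ is soft and collinear to a beam;
\item[(iii)] $M_{HH}^2\ll s$, and $V$ is emitted close to a beam by lepton exchange.
\end{itemize}
Only case (i) contributes at tree level. One-loop double logarithms multiply the tree amplitudes with the same external fields. Where these have no leading-power term, the amplitude is therefore at most of order $aL$. Such a region contributes $(aL)^2L^n$ and matters only if $n=2$.

This counting also removes loop-induced transitions that need the vacuum expectation value, such as $e\to eH$ or the emission of a soft Higgs boson from a virtual $W$ boson. They fall as a power for $k_T\gg m_W$, so $k_T$ is not a logarithmic variable. Scalar pair production has no forward peak, so at most one rapidity integral remains and $n\le1$.

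\subsection{Emission from the final state}

Define $q^2=sy_3y_4$ and $\ell=\ln(q^2/m_W^2)$. For $k\parallel p_3$ we have $q^2=zs_{3k}$. By (B), the full $HZ$ amplitude factors out and cancels in $R$.

In the splitting $\Phi\to W\Phi$ one has ${\bf T}_k\cdot{\bf T}_3=-1$, ${\bf T}_k\cdot({\bf T}_k+{\bf T}_3)=1$ and ${\bf T}_3\cdot({\bf T}_k+{\bf T}_3)=-1/4$. Eq.~(\ref{Gamma}) then gives, to the accuracy needed,
\begin{equation}
\Gamma_{\rm Sp}^W=\gamma\left(\ln\frac{q^2}{\mu^2}-i\pi\right)+4(C_\Phi-a)\ln\zb+\gamma_W,
\qquad
\Gamma_{\rm Sp}^B=4C_\Phi\ln\zb+\gamma_B .
\label{GSp}
\end{equation}
We evolve from $\mu=q$ to $\mu=m_W$. The terms $\gamma_{W,B}$ convert the emission couplings from the scale $q$ to the scale $m_W$. The cusp term gives the exponent
\begin{equation}
2\int_0^\ell\dd\ell'\;a_{\ell'}(1+Ka_{\ell'})(\ell-\ell'-i\pi),\qquad a_{\ell'}=\frac{a}{1+\beta_0a\ell'}.
\end{equation}
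Terms of order $a$ without logarithms are needed only for $z\to0$. There Eq.~(\ref{current}) fixes the initial value for the $W$ boson to be $1+a\pi^2-a\pi^2/6$. The $W^3$ and $B$ components enter the tree amplitude with weights $c_W^2$ and $s_W^2$. For $z\to0$ the tree-level splitting amplitude is therefore multiplied by
\begin{align}
F(\ell)&=c_W^2(1+d_W)\,e^{-E(\ell)}+s_W^2(1+d_B),\label{F}\\
E(\ell)&=a(\ell-i\pi)^2-\tfrac13\beta_0a^2\ell^3+\tfrac16\beta_0^2a^3\ell^4+Ka^2\ell^2 .\nonumber
\end{align}
We have dropped real terms of order $a^2\ell$ or smaller, and phases of order $a$. They change $|F|^2$ by ${\cal O}(L^{-3})$. The leading approximation to $F$ is
\begin{equation}
F_0(\ell)=c_W^2e^{-a\ell^2}+s_W^2 .
\end{equation}

The constants $d_{W,B}$ contain the one-loop matching at $\mu=m_W$. The $Z$-exchange logarithms cancel in $R$ for $z\to0$, because the emitted boson has no $Z$ charge. Define
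\begin{equation}
I(w,u)=\int_0^1\dd x\,\frac{2-x}{x}\,\ln\left[1-x+ux-wx(1-x)\right],
\end{equation}
which is $f_S(w,u)+1-\pi^2/3$ in the notation of Ref.~\cite{CFKM2}. One scalar leg is a Higgs boson in the numerator of $R$ and a longitudinal $Z$ boson in the denominator. By Eq.~(34) of Ref.~\cite{CFKM2}, the two collinear functions differ by
\begin{equation}
d_0=\tfrac12\delta Z_H-\tfrac12\delta{\mathfrak R}_{\varphi^3}-\ln{\cal E}_Z
+\frac a2\left[I(hc_W^{-2},1)-I(c_W^{-2},1)\right]
+\frac{a}{4c_W^2}\left[I(h,1)-I(1,h)\right].
\end{equation}
Here $1+\delta{\mathfrak R}_{\varphi^3}$ is the residue of the neutral Goldstone propagator, and ${\cal E}_Z$ is the equivalence-theorem factor given in Appendix C of that reference.

For the transverse $Z$ boson we project the bare products $g_0W_0^3$ and $g_0'B_0$ onto the on-shell $Z$ field, using $W^3=c_WZ-s_WA$ and $B=s_WZ+c_WA$. The $W^3$ component also receives the Wilson-line graph $2a[I(c_W^{-2},1)-\pi^2/12]$ \cite{CFKM2} and the term $-a\pi^2/6$ found above. Thus
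\begin{align}
d_W&=d_0+\delta Z_e-\frac{\delta s_W}{s_Wc_W^2}+\frac12\delta Z_{ZZ}-\frac{s_W}{2c_W}\delta Z_{AZ}
+a\left[2I(c_W^{-2},1)-\frac{\pi^2}{3}\right],\nonumber\\
d_B&=d_0+\delta Z_e+\frac{\delta s_W}{s_Wc_W^2}+\frac12\delta Z_{ZZ}+\frac{c_W}{2s_W}\delta Z_{AZ}.
\label{dWB}
\end{align}
The counterterms are those of Ref.~\cite{Denner} in the 't Hooft--Feynman gauge, with the $\overline{\rm MS}$ poles removed and $\mu=m_W$. Real parts are understood. The constants $d_{W,B}$ do not depend on $s$ or on the beam chirality.

Eq.~(\ref{F}) was derived for $q\gg m_W$. For $q\sim m_W$ the splitting amplitude is still independent of $s$, so its only possible large logarithm is $\ln z$. Soft emission depends on the direction of the emitter but not on its energy, which excludes $\ln z$. The correction in this strip is thus ${\cal O}(a)$. The strip has $n=1$, so the Born result (\ref{born}) is sufficient there.

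In the hard region the tree amplitudes for $HHW^3$ and $HHB$ are proportional, and the extra double logarithms again give $F_0$. We may therefore weight Eq.~(\ref{dalitz}) by $|F(\ell)|^2$ everywhere. By Eq.~(\ref{cumul}), the density in $\ell$ is $2\rho(L-\ell-2)$, plus a term of total weight $\rho(10-\pi^2/3)$ concentrated at $L-\ell={\cal O}(1)$.

It remains to include the terms $\ln\zb$ in Eq.~(\ref{GSp}). They vanish for $z\to0$ and are needed to first order. They change $|F|^2$ by $-4\ell\ln\zb\;F_0\,(C_\Phi F_0-ac_W^2e^{-a\ell^2})$. The collinear measure is $4\rho(\zb/z)\,\dd z\,\dd\ell$, and $\int_0^1\dd z\,(\zb/z)\ln\zb=-\omega$. The resulting correction to $R/\rho$ is
\begin{align}
\Delta_{\rm fin}={}&2\int_0^L\dd\ell\,(L-\ell-2)\left(|F(\ell)|^2-1\right)
+\left(10-\frac{\pi^2}{3}\right)\left(F_0(L)^2-1\right)\nonumber\\
&+16\omega\int_0^L\dd\ell\;\ell\,F_0(\ell)\left[C_\Phi F_0(\ell)-ac_W^2e^{-a\ell^2}\right].
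\label{fin}
\end{align}

\subsection{Soft emission at wide angles}

Let $\phi^0$ be the neutral component of $\Phi$. Write the amplitude for $e^+e^-\to\phi^0(p_3)\phi^{0*}(p_4)$ as $A_-+A_+$, where $A_-$ is odd and $A_+$ is even under $p_3\leftrightarrow p_4$. Up to phases and collinear constants, $A_-$ is the $HZ$ amplitude and $A_+$ is the $HH$ amplitude. The latter starts at one loop \cite{GH}, and we need its leading logarithm.

In a basis of real scalar fields the tree amplitude is antisymmetric in the two scalar indices. Only the part of $\Gamma$ that is odd under exchange of these indices can produce $HH$. With $t=s_{13}$ and $u=s_{14}$, this part is $-2\,\Omega\ln(t/u)$, where
\begin{equation}
\Omega=a\,({\bf T}_1-{\bf T}_2)\cdot({\bf T}_3-{\bf T}_4)+a'\,(Y_1-Y_2)(Y_3-Y_4).
\end{equation}
Evolution from $\sqrt s$ to $m_W$ multiplies it by $-L/2$.

The tree amplitude has the group factor $g^2\,t^b\otimes t^b+g'^2Y_eY_\Phi$. Its neutral component is $g^2g_e/(4c_W^2)$, and its charged-current components are $\tau g^2/2$. The neutral generators in $\Omega$ multiply the neutral component by $-\tau a+(2-\tau)a'=-ag_e/c_W^2$. The charged generators give two terms, each equal to $-a/2$ times a charged-current component. Hence
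\begin{equation}
A_+=-b\,L\,\ln\frac tu\;A_-,\qquad b=a\left(\frac{g_e}{c_W^2}+\frac{2\tau c_W^2}{g_e}\right).
\label{Aplus}
\end{equation}
The double logarithms are proportional to the unit matrix and are common to $A_+$ and $A_-$. Eq.~(\ref{Aplus}) therefore holds to all orders in $aL^2$. Since $|A_-|^2\propto tu$ at this accuracy,
\begin{equation}
\left\langle\ln^2\frac tu\right\rangle=6\int_0^1\dd x\,x(1-x)\ln^2\frac{x}{1-x}=2\omega,
\qquad \sigma(HH)=\omega\,b^2L^2\,\sigma(HZ).
\label{HH}
\end{equation}

Now add a soft $Z$ boson at a wide angle, so that $n=1$. The five-leg anomalous dimension is a multiple of the unit matrix plus matrices of order $a$. The latter are needed only to first order, and their effect can be read from Eq.~(\ref{current}). Apart from an overall factor and the terms already contained in $F$, the amplitude is
\begin{equation}
A_-\Big[F_0\,e_{34}-2a\ell\,c_W^2e^{-a\ell^2}\sum_{i<j}c_{ij}\,e_{ij}\,(\ell_{ij}-\ell_{34})\Big]+A_+\,G\,e_{21}.
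\label{wide}
\end{equation}
The real constants $c_{ij}$ are the normalized tree-level $HH$ matrix elements of $O_{ij}$. The function
\begin{equation}
G(\ell)=\tau c_W^2e^{-a\ell^2}-(2-\tau)s_W^2
\end{equation}
is the counterpart of $F_0$ for the electron, and $G(0)=g_e$. We have $c_{12}=0$, because $O_{12}$ does not act on the scalar indices.

Describe the direction of $k$ by a stereographic coordinate $\zeta$, with $p_3$ at $0$, $p_4$ at $\infty$, and the beams at $\zeta_1$ and $\zeta_2$. Then $|\zeta_1/\zeta_2|=t/u$. For one helicity $e_i\propto1/(\zeta-\zeta_i)$, and for the other it is the complex conjugate. In this normalization the measure is $2\rho\,\dd\ell\,\dd^2\zeta/2\pi$.

For the dipoles $(3i)$ and $(i4)$ with $i=1,2$, put $w=\zeta/\zeta_i$ and $w=\zeta_i/\zeta$, respectively. In both cases $e_{ij}/e_{34}=1/(1-w)$ and $\ell_{ij}-\ell_{34}=\ln|1-w|^2$. Their interference with the first term of Eq.~(\ref{wide}) is proportional to
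\begin{equation}
\int\frac{\dd^2w}{2\pi|w|^2}\,{\rm Re}\,\frac{\ln|1-w|^2}{1-w}
=-\int_0^1\frac{\dd r}{r}\sum_{m\ge1}\frac{r^{2m}}{m}
+\int_1^\infty\frac{\dd r}{r}\sum_{m\ge1}\frac{r^{-2m}}{m}=0 .
\end{equation}
The sum over dipoles thus drops out of the total cross section. For the last term of Eq.~(\ref{wide}) we need
\begin{equation}
\int\frac{\dd^2\zeta}{2\pi}\,{\rm Re}\left[\frac1{\bar\zeta}\left(\frac1{\zeta-\zeta_2}-\frac1{\zeta-\zeta_1}\right)\right]
=\int_{|\zeta_2|}^{|\zeta_1|}\frac{\dd r}{r}=\ln\frac tu .
\end{equation}
With Eqs.~(\ref{Aplus}) and (\ref{HH}), the interference contributes
\begin{equation}
\Delta_{\rm int}=-8\omega\,bL\int_0^L\dd\ell\,F_0(\ell)\,G(\ell)
\label{int}
\end{equation}
to $R/\rho$. The squares of the correction terms are negligible at wide angles.

\subsection{Emission along the beams}

We turn to cases (ii) and (iii). Let $k$ be collinear to $p_1$, and let the lepton entering the hard process have momentum $xp_1$. Now $\ell=\ln(k_T^2/m_W^2)$, with $k_T$ measured from the beam. By Eq.~(\ref{Gamma}), the logarithmically enhanced part of the splitting anomalous dimension is
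\begin{equation}
\Gamma_{\rm Sp}^V=4a\,\delta_{VW}\ln\frac{k_T^2}{\mu^2}+4C_e\ln\frac1x .
\end{equation}
Evolution from $k_T$ to $m_W$ replaces $g_e$ by $G(\ell)\,x^{2C_e\ell}$. By (D), the initial value at $\mu=k_T$ contains no double logarithms of $x$.

The one-loop phases mentioned in (B) involve the scalars only through ${\bf T}_3+{\bf T}_4$. This operator preserves the antisymmetry of the scalar indices, so it cannot produce $HH$ from the tree amplitude. Its action on the term with $A_+$ is of higher order. For the two beams together we obtain
\begin{equation}
\dd\sigma=4\rho\,\frac{1+x^2}{1-x}\,G(\ell)^2\,x^{4C_e\ell}\,\sigma(HH;xs)\,\dd x\,\dd\ell .
\end{equation}

For $x\to1$ the range is $1-x>k_T/\sqrt s$, so that $\int\dd x/(1-x)=(L-\ell)/2$. For $x\to0$ the second logarithm comes from the growth of $\sigma(HH;xs)$. Put $\hat L=\ln(xs/m_W^2)$. The collinear range is $0<\ell<\hat L$, and to leading accuracy
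\begin{equation}
\frac{\sigma(HH;xs)}{\sigma(HZ;s)}=\frac{\omega\,b^2\hat L^2}{x}\,e^{2(C_e+C_\Phi)(L^2-\hat L^2)} .
\end{equation}

The rest of case (iii) has $k_T^2\gg M_{HH}^2$. There the scalars come from the time-like splitting $V^*\to\Phi\Phi^\dagger$. The tree splitting amplitude is antisymmetric in the scalar indices, and its anomalous dimension preserves this property. The $HH$ amplitude is then at most ${\cal O}(a)$, which is negligible. Hence the correction to $R/\rho$ is
\begin{align}
\Delta_{\rm ini}=4\omega b^2\bigg\{&L^2\int_0^L\dd\ell\,(L-\ell)\,G(\ell)^2\nonumber\\
&+\int_0^L\dd\hat L\,\hat L^2\int_0^{\hat L}\dd\ell\;G(\ell)^2\,
e^{2(C_e+C_\Phi)(L^2-\hat L^2)-4C_e\ell(L-\hat L)}\bigg\}.
\label{ini}
\end{align}
It begins at two loops. The second line describes a radiative return to $e^+e^-\to HH$ at lower energy.

\subsection{Small Higgs pair mass}

Let $s\to\infty$ at fixed $M_{HH}$, with a longitudinal $Z$ boson at a fixed angle $\theta$. Here we can keep all logarithms.

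At leading power only a collinear scalar field creates a state of helicity zero. Hypercharge conservation then requires a scalar field in the opposite direction too. By (A), the amplitude for $XZ_L$, with $X=H$ or $HH$, has the form
\begin{equation}
\sum_{i,j=H,\chi}{\cal K}_{ij}(s,\theta)\,\langle X|{\cal O}_i|0\rangle\,\langle Z_L|{\cal O}_j|0\rangle .
\end{equation}
The operators ${\cal O}_H$ and ${\cal O}_\chi$ are the CP-even and CP-odd neutral components of the collinear Higgs field, including its Wilson line. The factor ${\cal K}$ contains the hard coefficient, the soft matrix and the lepton legs, and does not depend on $X$.

The first matrix element depends only on the momenta in $X$ and on the direction $\bar n$ of the Wilson line. No pseudoscalar can be formed from at most three vectors, so CP invariance gives $\langle X|{\cal O}_\chi|0\rangle=0$. The ratio of the two amplitudes is therefore $\langle HH|{\cal O}_H|0\rangle/\langle H|{\cal O}_H|0\rangle$.

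The ultraviolet and rapidity divergences of both matrix elements are cancelled by the same remaining factors, so they are absent from this ratio. It is then invariant under a rescaling of $\bar n$, and depends only on $M_{HH}$ and the momentum fraction of one Higgs boson. Integrating over that fraction gives
\begin{equation}
\frac{\dd\sigma(HHZ_L)}{\dd\cos\theta\,\dd M_{HH}^2}=f(M_{HH}^2)\,\frac{\dd\sigma(HZ_L)}{\dd\cos\theta}
\label{spectrum}
\end{equation}
to all orders, up to power corrections. The function $f=f_0\,[1+{\cal O}(\alpha_{ew})]$ is independent of $s$, $\theta$ and the beam chirality. In particular, the term proportional to $\kappa^2$ in Eq.~(\ref{born}) receives no high-energy logarithms.

\subsection{The corrected cross section}

Adding all regions, we find for each beam chirality
\begin{equation}
\boxed{\;\sigma(HHZ)=\sigma(HZ)\;\rho\left[L_Z^2-4L_Z+r_0+\Delta_{\rm fin}+\Delta_{\rm int}+\Delta_{\rm ini}+{\cal O}(1/L)\right]\;}
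\label{main}
\end{equation}
at fixed $aL^2$. The terms are given in Eqs.~(\ref{born}), (\ref{fin}), (\ref{int}) and (\ref{ini}), and $\sigma(HZ)$ is the corrected cross section. At order $a^n$ in the bracket, the coefficients of $L^{2n+2}$, $L^{2n+1}$ and $L^{2n}$ are complete. The unpolarized cross section is one quarter of the sum over the two chiralities.

\section{Numerical results}
\label{sec-num}

The numbers below are direct evaluations of the formulae above. We take the input parameters of Ref.~\cite{Bredt},
\begin{gather}
G_\mu=1.166379\cdot10^{-5}~{\rm GeV}^{-2},\qquad m_W=80.379~{\rm GeV},\nonumber\\
m_Z=91.1876~{\rm GeV},\qquad m_H=125.1~{\rm GeV}.
\end{gather}
In this scheme $\delta Z_e$ in Eq.~(\ref{dWB}) includes the usual shift $-\Delta r/2$. We obtain $\rho=8.686\cdot10^{-4}$ and $r_0=4.42+1.77\kappa^2$, and we use $a\simeq4c_W^2\rho=2.70\cdot10^{-3}$.

Table \ref{tab} compares Eq.~(\ref{born}) with the ratios of the Born cross sections in Tables 1--3 of Ref.~\cite{Bredt}. The differences are $1.6\%$, $0.17\%$ and $0.10\%$. They decrease with energy, as expected of power corrections.

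\begin{table}[htbp]
\centering
\begin{tabular}{ccc}
\hline
$\sqrt s$ [TeV] & Eq.~(\ref{born}) & Ref.~\cite{Bredt}\\
\hline
3 & 0.02350 & 0.02389(1)\\
10 & 0.04940 & 0.04948(2)\\
14 & 0.05844 & 0.05850(2)\\
\hline
\end{tabular}
\caption{The ratio $\sigma(HHZ)/\sigma(HZ)$ at tree level.}
\label{tab}
\end{table}

Let $\Delta^{(n)}$ be the $n$-loop part of $\Delta_{\rm fin}+\Delta_{\rm int}+\Delta_{\rm ini}$, and put $d=c_W^2d_W+s_W^2d_B$. To our accuracy Eq.~(\ref{F}) gives
\begin{align}
|F|^2={}&1+2d-2c_W^2a(\ell^2-\pi^2)-2c_W^2a(d+d_W)\ell^2\nonumber\\
&+c_W^2a^2\left\{(1+c_W^2)\ell^4+\tfrac23\beta_0\ell^3-\left[2K+2\pi^2(2+s_W^2)\right]\ell^2\right\}+\dots
\end{align}
All remaining integrals are over polynomials. At one loop,
\begin{equation}
\Delta^{(1)}=-\frac{c_W^2a}{3}L^4+\frac{8c_W^2a}{3}L^3
+\left[c_W^2a\left(\frac{8\pi^2}{3}-20\right)+8\omega\left(C_\Phi-c_W^2a-bg_e\right)+2d\right]L^2 .
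\label{one}
\end{equation}
The weak correction computed numerically in Refs.~\cite{Zhang,Belanger} thus has the high-energy form $\delta_{\rm W}(HHZ)=\delta_{\rm W}(HZ)+\rho\Delta^{(1)}/R_{\rm tree}$ for each chirality. At two loops,
\begin{align}
\Delta^{(2)}={}&\frac{c_W^2(1+c_W^2)a^2}{15}L^6-c_W^2a^2\left(\frac{53}{90}+\frac45c_W^2\right)L^5\nonumber\\
&+\bigg\{c_W^2a^2\left(\frac{143}{27}+10c_W^2-\frac{10\pi^2}{9}\right)
+4\omega c_W^2a\left[(1+c_W^2)a-2C_\Phi\right]\nonumber\\
&\qquad-\frac{c_W^2a}{3}(d+d_W)+\frac83\omega c_W^2ab\,(g_e+\tau)+3\omega b^2g_e^2\bigg\}L^4 .
\label{two}
\end{align}
With the upper entries for $e_L^-$ and the lower entries for $e_R^-$, these expressions become
\begin{align}
10^3\Delta^{(1)}&=-0.699L^4+5.59L^3+\left[\binom{-13.3}{+10.3}+2000\,d\right]L^2,\nonumber\\
10^6\Delta^{(2)}&=0.671L^6-6.85L^5+\left[\binom{121}{17.3}-699\,(d+d_W)\right]L^4 .
\end{align}

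At $\sqrt s=10$ TeV the first two towers change $R$ by $-10.6\%$ and $+8.8\%$ at one loop, and by $+0.95\%$ and $-1.01\%$ at two loops. They nearly cancel, so the third tower is essential. For example, the last term of Eq.~(\ref{two}), which comes from emission along the beams, gives $+0.8\%$ for left-handed electrons. For the same reason the fourth tower need not be numerically small. In an application one should keep the exact one-loop result and take from Eq.~(\ref{main}) the terms of two and more loops.

The leading tower can be integrated explicitly:
\begin{equation}
\frac{\sigma(HHZ)}{\sigma_{\rm tree}(HHZ)}\simeq e^{-2(C_e+C_\Phi)L^2}
\left[s_W^4+2s_W^2c_W^2\,\psi(aL^2)+c_W^4\,\psi(2aL^2)\right],
\end{equation}
where $\psi(\xi)=\sqrt{\pi/\xi}\,{\rm erf}\sqrt\xi-(1-e^{-\xi})/\xi$. This is not the exponential of its one-loop term. The bracket begins as $1-c_W^2aL^2/3$, whereas the fixed-angle factor of a transverse $Z$ boson begins as $1-2c_W^2aL^2$. The fixed-angle formula would overestimate this double logarithm in the total cross section by a factor of six.

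\section{Summary}
\label{sec-sum}

We have extended the electroweak corrections to the total cross section for $e^+e^-\to HHZ$ beyond one loop. Starting from the standard factorization results (A)--(D), we summed the three leading towers of high-energy logarithms in $\sigma(HHZ)/\sigma(HZ)$ to all orders and gave the two-loop coefficients in closed form. The third tower contains the interference of initial- and final-state $Z$ emission and, from two loops on, a radiative return to $e^+e^-\to HH$. For a longitudinal $Z$ boson at fixed Higgs pair mass, all high-energy logarithms are those of $e^+e^-\to HZ$. Normalizing to that process therefore removes them from the self-coupling signal.

The results apply to multi-TeV energies and do not improve the prediction near $\sqrt s=500$ GeV, where power corrections are large. Hard photon radiation must be added separately. The published one-loop totals at 3--14 TeV include this radiation, and we have not compared Eq.~(\ref{one}) with them.

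\end{document}
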